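\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\newcommand{\finis}{\hfill$\Box$\vspace{.1in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{A short proof of Langley's theorem on\\ strictly non-real meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Langley's classification of the strictly non-real meromorphic functions whose derivatives of orders $0$ to $12$ have finitely many non-real zeros. The proof uses only the orders $0$ to $10$.
\end{abstract}

\section{Introduction}

For a function $f$ meromorphic in the plane, write $\widetilde f(z) = \overline{f(\bar z)}$. One says that $f$ is real when $\widetilde f = f$, and strictly non-real when no constant $c$ satisfies $\widetilde f = cf$. Hellerstein, Shen and Williamson \cite{HSW} listed the strictly non-real $f$ for which all zeros and poles of $f$, $f'$ and $f''$ are real. Hinkkanen \cite{Hin1,Hin2,Hin3} allowed non-real poles, but assumed that the derivatives of every order have only real zeros. Langley showed that finitely many derivatives suffice in the strictly non-real case.

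\begin{thm}[{\cite[Theorem 1.2]{La}}]\label{thmL}
Suppose that $f$ is meromorphic in the plane and strictly non-real, and that each of $f, f', \ldots, f^{(12)}$ has finitely many non-real zeros.\\
(A) If $f'/f$ is not rational, then
\begin{equation}\label{form0}
f(z) = B\left(1 - T(z)e^{iAz}\right)
\end{equation}
for some $A \in \R \setminus \{0\}$, $B \in \C \setminus \{0\}$ and rational function $T$ of modulus $1$ on $\R$.\\
(B) If none of $f, f', f'', f'''$ has a non-real zero, then $f(z)$ is one of
\begin{equation}\label{form1}
(az+b)^\mu, \qquad \frac{az+b}{cz+d}, \qquad e^{az+b} - c \qquad (a,b,c,d \in \C, \ \mu \in \Z).
\end{equation}
\end{thm}

The purpose of this paper is to give a simpler proof, which also yields a little more.

\begin{thm}\label{thm1}
Suppose that $f$ is meromorphic in the plane and strictly non-real, and that each of $f, f', \ldots, f^{(10)}$ has finitely many non-real zeros. Then assertions (A) and (B) of Theorem \ref{thmL} hold.
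\end{thm}

The same method improves the companion result \cite[Theorem 1.3]{La}, which has $9$ in place of $7$ below.

\begin{thm}\label{thm2}
Suppose that $f$ is meromorphic in the plane and strictly non-real, and that none of $f, f', \ldots, f^{(7)}$ has a non-real zero. Then $f$ is one of the functions (\ref{form1}).
\end{thm}

The separate result \cite[Theorem 1.4]{La}, on $f$ and $f''$ alone, is not treated here.

The proof in \cite{La}, which appears to be the only one in print, studies certain quotients $K_m$, defined in (\ref{defs}) below. It draws on the Tsuji characteristic, the Levin--Ostrovskii lemma, an inequality of Frank and Langley, a theorem on functions $h$ for which $h'/h$ and $h''/h'$ have finitely many zeros, and growth lemmas of Hayman and of Edrei and Fuchs. Its decisive step carries an exponentially small bound from one circle to a much smaller one, in order to contradict an estimate for a Nevanlinna characteristic.

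None of this is needed here. The main observation (Lemma \ref{lemfour}) is that, in each half-plane, the logarithmic derivatives of $f^{(m)}(rz)$ have meromorphic limits for $m$ below some threshold, and tend to infinity from the threshold onwards. Their second differences with respect to $m$ are therefore bounded, except for two values of $m$. These second differences determine $K_m'/K_m$, so that all but four of the $K_m$ are rational. A computation at real zeros (Lemmas \ref{lemconst} and \ref{lemnonconst}) then shows that each rational $K_m$ supplies a derivative with finitely many zeros. Beyond textbook function theory only Theorems \ref{thmH} and \ref{thmBL} are quoted. Both are also used in \cite{La}, and neither involves the real axis.

The following are taken from \cite{La}: the functions $K_m$; the idea of applying Theorem \ref{thmBL} to rescaled derivatives; the first assertion of Lemma \ref{lemconst}; the case of simple zeros in Lemma \ref{lemnonconst}; and the first paragraph of the proof of Lemma \ref{lemclass}. Lemmas \ref{lemk}, \ref{lemreal}, \ref{lemdown} and \ref{lemclass} have counterparts in \cite[Section 3]{La}, but apart from that paragraph they are proved differently. Lemma \ref{lemgrowth} is an estimate of Schottky type, in the spirit of Hayman's work on uniformly normal families \cite{Hay}.

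\section{Preliminaries}

The first quoted result is due to Frank, Hennekemper and Polloczek for $n \geq 3$, and to Langley for $n=2$. The second is a special case of a theorem of Bergweiler and Langley.

\begin{thm}[\cite{FHP,La93}]\label{thmH}
If $h$ is meromorphic in the plane, and $h$ and $h^{(n)}$ have finitely many zeros for some $n \geq 2$, then $h'/h$ is rational.
\end{thm}

\begin{thm}[\cite{BL}]\label{thmBL}
Let $h$ range over the meromorphic functions on a plane domain for which $h$ and $h''$ have no zeros. Then the functions $h'/h$ form a normal family.
\end{thm}

Note that $hh''/(h')^2$ is finite and non-zero at every pole of $h$. All of its zeros and poles are therefore zeros of $h$, $h'$ or $h''$.

\begin{lem}\label{lemgrowth}
Let $h$ be meromorphic in the plane, let $h$, $h'$ and $h''$ have finitely many non-real zeros, and put $w = hh''/(h')^2$. Then there exists $q \in \N$ such that all non-real $z$ of large modulus satisfy
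$$
\left| \frac{w'(z)}{w(z)} \right| \leq \left( \frac{|z|^2}{|{\rm Im}\, z|} \right)^q .
$$
\end{lem}
\textit{Proof.} Put $u = h/h'$, so that $w = 1-u'$. Choose $R \geq 2$ such that the non-real zeros of $h$, $h'$, $h''$ lie in $|z| < R/2$, and let $\Omega = \{ z \in \C \setminus \R : |z| \geq R \}$. For $a \in \Omega$ set $t = |{\rm Im}\, a|/8$. The functions
$$
U(\zeta) = \frac{u(a+t\zeta)}{t}, \qquad W(\zeta) = w(a+t\zeta) = 1 - U'(\zeta)
$$
are analytic on $|\zeta| < 4$, and $W$ has no zeros there. Write
$$
\Phi(a) = 1 + \log^+ |U(0)| + \bigl| \log |W(0)| \bigr| ,
$$
and let $c_j$ denote positive constants independent of $a$.

The functions $U$ form a normal family, by Theorem \ref{thmBL}. Hence there exists $c_1$ such that $|U(0)| > c_1$ forces $|U| > 1$ on $|\zeta| \leq 7/2$, in which case Harnack's inequality applies to $\log |U|$. The remaining $U$ are uniformly bounded on $|\zeta| \leq 3$, again by normality. In both cases $\log^+ |U| \leq c_2 \Phi(a)$ on $|\zeta| \leq 3$. Cauchy's estimate now gives $\log |W/W(0)| \leq c_3 \Phi(a)$ on $|\zeta| \leq 2$. By the Borel--Carath\'eodory inequality, the branch of $\log (W/W(0))$ vanishing at $0$ has modulus at most $2c_3 \Phi(a)$ on $|\zeta| \leq 1$. Consequently
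\begin{equation}\label{step}
t \left| \frac{w'(a)}{w(a)} \right| \leq 2c_3 \Phi(a), \qquad \Phi(b) \leq c_4 \Phi(a) \quad (b \in \Omega, \ |b-a| \leq t).
\end{equation}

Let $z \in \Omega$, $r = |z|$ and $y = |{\rm Im}\, z|$, so that $r^2/y \geq 2$. Move from $\pm iR$ to $\pm ir$ along the imaginary axis, multiplying the modulus by $9/8$ at each full step. Then move to $z$ along the circle of radius $r$, multiplying the angle with the real axis by $15/16$ at each full step. There are $O(\log (r^2/y))$ steps, and the second inequality of (\ref{step}) applies to each. Thus $\Phi(z) \leq (r^2/y)^{c_5}$, and the first inequality of (\ref{step}) completes the proof.
\finis

\section{Intermediate steps for Theorems \ref{thm1} and \ref{thm2}}\label{inter}

A strictly non-real polynomial has a rational logarithmic derivative and a non-real zero, so for polynomials there is nothing to prove. From now on $f$ is a strictly non-real meromorphic function in the plane, not a polynomial, and $N \geq 3$ is an integer such that each of $f, \ldots, f^{(N)}$ has finitely many non-real zeros. For $m \geq 0$ put
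\begin{equation}\label{defs}
\begin{gathered}
L_m = \frac{f^{(m+1)}}{f^{(m)}}, \qquad u_m = \frac1{L_m}, \qquad w_m = \frac{f^{(m)} f^{(m+2)}}{(f^{(m+1)})^2}, \\
D_m = L_m - \widetilde L_m, \qquad K_m = \frac{w_m}{\widetilde w_m}, \qquad k_m = \frac{K_m'}{K_m}.
\end{gathered}
\end{equation}
Then $D_0 \not\equiv 0$, because $f$ is strictly non-real, and
\begin{gather}
w_m = 1 - u_m' = \frac{u_m}{u_{m+1}}, \label{wu} \\
\frac{w_m'}{w_m} = L_m - 2L_{m+1} + L_{m+2}, \qquad k_m = D_m - 2D_{m+1} + D_{m+2}. \label{diff}
\end{gather}
By (\ref{wu}), if $L_m$ is rational then so is $L_n$ for every $n \geq m$. Also, $w_m = 1 - 1/p$ at a zero of $f^{(m)}$ of multiplicity $p$, and so
\begin{equation}\label{mult}
K_m(x) = 1 \quad \hbox{at every real multiple zero $x$ of $f^{(m)}$.}
\end{equation}

\begin{lem}\label{lemk}
Let $0 \leq m \leq N-2$. Then $k_m$ is rational, and $K_m$ is rational if and only if $k_m(\infty) = 0$. If $K_m$ is rational and $f^{(m)}$, $f^{(m+1)}$, $f^{(m+2)}$ have only real zeros, then $K_m$ is constant.
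\end{lem}
\textit{Proof.} The real zeros and poles of $w_m$ cancel in $K_m$, and the non-real ones are zeros of $f^{(m)}$, $f^{(m+1)}$ or $f^{(m+2)}$. This proves the last assertion, and shows that $Pk_m$ is entire for some polynomial $P \not\equiv 0$.

Let $q$ be given by Lemma \ref{lemgrowth} for $h = f^{(m)}$. A standard device removes the singularity of that bound on the real axis. On $|z| = r$ one has $|z^2 - r^2| = 2r |{\rm Im}\, z|$, and hence
$$
(z^2-r^2)^q P(z) k_m(z) = O\left( r^{3q + \deg P} \right) \quad \hbox{as $r \to \infty$.}
$$
The maximum principle gives $Pk_m = O(r^{q + \deg P})$ on $|z| \leq r/2$, so $k_m$ is rational. It follows that $K_m = Se^Q$ with $S$ rational and $Q$ a polynomial, and $k_m = S'/S + Q'$ vanishes at infinity exactly when $Q$ is constant.
\finis

The next lemma is the central step.

\begin{lem}\label{lemfour}
At most four of $K_0, \ldots, K_{N-2}$ are transcendental.
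\end{lem}
\textit{Proof.} Theorem \ref{thmBL}, applied to $f^{(m)}(rz)$, gives a sequence $r \to \infty$ along which each of the functions $rL_m(rz)$, $0 \leq m \leq N-2$, converges locally uniformly in the spherical metric on both discs $|z \pm i| < 1/2$. On each disc the limit is meromorphic or identically $\infty$.

Fix one of the discs, with centre $c$. Let $d$ be the least $m$ for which the limit there is identically $\infty$, and put $d = N-1$ if there is no such $m$. For $0 \leq m \leq N-2$ and large $r$, the function
$$
\lambda_m(z) = \frac{r w_m'(rz)}{w_m(rz)} = rL_m(rz) - 2rL_{m+1}(rz) + rL_{m+2}(rz)
$$
is analytic on the disc.

If $m \leq d-3$, the three terms on the right have meromorphic limits, and so remain bounded on a circle about $c$ which avoids the poles of these limits. By the maximum principle $\lambda_m(c)$ remains bounded.

Suppose next that $d \leq N-2$, so that $u_d(rz)/r \to 0$ locally uniformly. By (\ref{wu}), the relation $u_m(rz)/r \to 0$ implies first that $w_m(rz) \to 1$ and then that $u_{m+1}(rz)/r \to 0$. Induction gives $w_m(rz) \to 1$, and hence $\lambda_m(c) \to 0$, for $d \leq m \leq N-2$.

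Thus $\lambda_m(c)$ remains bounded unless $m$ is $d-2$ or $d-1$. The two discs together exclude at most four values of $m$. For all other $m \leq N-2$,
$$
k_m(ir) = \frac{w_m'(ir)}{w_m(ir)} - \overline{\left( \frac{w_m'(-ir)}{w_m(-ir)} \right)} = O(1/r)
$$
along the sequence, and $K_m$ is rational by Lemma \ref{lemk}.
\finis

The following two lemmas extract information from a rational $K_m$. Whenever $K_m$ is constant, write
$$
\ell_m = u_m - K_m \widetilde u_m .
$$
Then $\ell_m' = 1 - K_m$ by (\ref{wu}), so $\ell_m$ is a polynomial of degree at most $1$.

\begin{lem}\label{lemconst}
Suppose that $K_m$ is constant and $D_m \not\equiv 0$. Then $f^{(m)}$ has at most one real zero, counted with multiplicity. If $K_{m+1}$ is also constant, then
\begin{equation}\label{ident}
(\ell_{m+1} u_m)' = \ell_{m+1} - K_{m+1} \ell_m, \qquad \ell_{m+1} \not\equiv 0,
\end{equation}
and in particular $L_m$ is rational.
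\end{lem}
\textit{Proof.} If $\ell_m \equiv 0$ then $K_m = 1$ and $u_m = \widetilde u_m$, which is excluded. So $\ell_m$ has at most one zero, and none if $K_m = 1$. Since $\ell_m$ vanishes at each real zero of $f^{(m)}$, the first assertion follows from (\ref{mult}).

Next, (\ref{wu}) gives $w_m u_{m+1} = u_m$ and $w_m \widetilde u_{m+1} = K_m \widetilde u_m = u_m - \ell_m$. If $K_{m+1}$ is constant, it follows that
$$
\ell_{m+1} (1 - u_m') = u_m - K_{m+1}(u_m - \ell_m) = \ell_{m+1}' u_m + K_{m+1} \ell_m .
$$
This is the identity in (\ref{ident}), and it forces $\ell_{m+1} \not\equiv 0$ because $\ell_m \not\equiv 0$.
\finis

\begin{lem}\label{lemnonconst}
If $0 \leq m \leq N-3$ and $K_m$ is a non-constant rational function, then $f^{(m+1)}$ has finitely many zeros.
\end{lem}
\textit{Proof.} Let $x$ be a real zero of $f^{(m+1)}$, of multiplicity $p$, with $|x|$ so large that $K_m(x) \neq 1$ and $k_m(x) \neq 0$. Then $f^{(m)}(x) \neq 0$ by (\ref{mult}), so $L_m(x) = D_m(x) = 0$. Differentiating the expansion $f^{(m+1)}(x+t) = ct^p(1 + bt + \ldots)$ shows that, for $0 \leq j \leq p$,
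$$
L_{m+1+j}(x+t) = \frac{p-j}{t} + \frac{(p+1)b}{p+1-j} + O(t), \qquad D_{m+1+j}(x) = \frac{(p+1)\delta}{p+1-j},
$$
where $\delta = b - \bar b$. Now (\ref{diff}) gives $k_m(x) = -(p-1)\delta/p$, so that $p \geq 2$. A second use of (\ref{diff}) and (\ref{mult}) yields
$$
k_{m+1}(x) = \frac{2\delta}{p(p-1)} = - \frac{2 k_m(x)}{(p-1)^2} \neq 0, \qquad K_{m+1}(x) = 1 .
$$
Suppose that there are infinitely many such $x$. Since $k_m(\infty) = 0$, the rational function $k_{m+1}$ then vanishes at infinity, but not identically. By Lemma \ref{lemk}, $K_{m+1}$ is a non-constant rational function, and so cannot take the value $1$ infinitely often. This is a contradiction.
\finis

The hypothesis $D_m \not\equiv 0$ of Lemma \ref{lemconst} will be supplied by the next lemma.

\begin{lem}\label{lemreal}
If $0 \leq m \leq N-2$ and $L_m$ is transcendental, then $D_m \not\equiv 0$.
\end{lem}
\textit{Proof.} Assume otherwise, let $s$ be the least index with $D_s \equiv 0$, and put $h = f^{(s-1)}$; here $1 \leq s \leq m$. Multiplying $f$ by a non-zero constant changes none of the functions (\ref{defs}), so $h'$ may be assumed real. Then $h - \widetilde h$ is an imaginary constant, non-zero by the choice of $s$. After a further real scaling, $h = \phi + i$ with $\phi$ real. In particular $h$ has no real zeros.

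Since $h$ is transcendental, so is $K_{s-1} = (\phi+i)/(\phi-i)$. By Lemma \ref{lemk},
$$
\rho = \frac{\phi'}{1+\phi^2} = \frac{i k_{s-1}}{2}
$$
is a real rational function with $\rho(\infty) \neq 0$. Two differentiations of $\phi' = \rho(1+\phi^2)$ give
$$
h''' = \rho^3 (1+\phi^2) \left( 6\phi^2 + \frac{6\rho'}{\rho^2} \, \phi + 2 + \frac{\rho''}{\rho^3} \right) .
$$
Because $\rho'/\rho^2$ and $\rho''/\rho^3$ vanish at infinity, the last factor is positive at all real points of large modulus other than poles of $h$. As $s+2 \leq N$, both $h$ and $h'''$ therefore have finitely many zeros. Theorem \ref{thmH} makes $L_{s-1}$ rational, and hence also $L_m$, contrary to hypothesis.
\finis

The last two lemmas determine $f$ once $L_{N-2}$ is known to be rational.

\begin{lem}\label{lemdown}
If $L_{N-2}$ is rational but $L_0$ is not, then $f$ has the form (\ref{form0}).
\end{lem}
\textit{Proof.} Let $m \leq N-3$ be the last index for which $L_m$ is transcendental, and put $h = f^{(m)}$. The function $D_m = k_m + 2D_{m+1} - D_{m+2}$ is rational, and $D_m \not\equiv 0$ by Lemma \ref{lemreal}. Set
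$$
B = h - \frac{h'}{D_m} = - \frac{h \widetilde L_m}{D_m} \not\equiv 0 .
$$
The second expression shows that $B'/B = D_m + \widetilde L_{m+1} - D_m'/D_m$ is rational. The first shows that $B'/h'$ is rational, whereas $B/h' = u_m - 1/D_m$ is transcendental. Hence $B$ is a non-zero constant, and
$$
h = B(1-E), \qquad E = - \frac{h'}{BD_m} = \frac{L_m}{\widetilde L_m}, \qquad \frac{E'}{E} = D_m .
$$
Thus $E = Te^{iP}$, with $T$ rational and $P$ a polynomial vanishing at $0$. Here $P$ is non-constant because $h$ is transcendental. The identity $E \widetilde E = 1$ implies that $P$ is real and that $|T| = 1$ on $\R$.

Let $Az^d$ be the leading term of $P$. Near infinity one may write $P - i \log T = A\zeta^d$, where $\zeta = z + O(1)$ is a conformal change of variable. The points at which $\zeta = (2\pi n/|A|)^{1/d} e^{i\pi/d}$, with $n \in \N$ large, are zeros of $h$, and they are non-real if $d \geq 2$. Therefore $P(z) = Az$.

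It remains to show that $m = 0$. If $m \geq 1$, integrate
$$
h(x) = B - BT(\infty)e^{iAx} + O(1/|x|)
$$
to obtain $f^{(m-1)}(x) = Bx + O(\log |x|)$ as $x \to \pm\infty$. Thus $f^{(m-1)}$ has finitely many zeros. So has $f^{(m+1)}$, since $L_{m+1}$ is rational. By Theorem \ref{thmH} the function $L_{m-1}$ is rational, and hence so is $L_m$, which is a contradiction.
\finis

\begin{lem}\label{lemclass}
Suppose that none of $f, f', f'', f'''$ has a non-real zero. If $f$ has the form (\ref{form0}), or if $L_0$ is rational, then $f$ is one of the functions (\ref{form1}).
\end{lem}
\textit{Proof.} Zeros are counted with multiplicity. If (\ref{form0}) holds then
$$
f' = -BTe^{iAz} \left( T'/T + iA \right) ,
$$
so $L_1$ is rational and $D_1(\infty) = 2iA \neq 0$. By Lemmas \ref{lemk} and \ref{lemconst}, $K_1$ is constant and $f'$ has at most one zero. A non-constant $T$ would have both a zero and a pole in $\C$. Then $T'/T + iA$ would have at least two zeros in $\C$, all of them zeros of $f'$. So $T$ is constant, and $f$ has the third form in (\ref{form1}).

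Now let $L_0$ be rational. By the same two lemmas, $K_0$ and $K_1$ are constant, $f$ has at most one zero, and $\ell_1 u_0$ is a non-zero polynomial of degree at most $2$.

Suppose that $\ell_1$ is non-constant, so that $u_0(z) = \alpha z + O(1)$ at infinity for some $\alpha \in \C$. If $\alpha \neq 0$, then $f$ is rational and $1/\alpha$ is the number of its zeros in $\C$ minus the number of its poles there. Since $f$ is not a polynomial, it follows that $\alpha \leq 0$ in every case. Hence $w_0(\infty) = 1 - \alpha > 0$, so that $K_0 = 1$ and $\ell_0$ is constant. But then the coefficients of $z$ in (\ref{ident}), with $m=0$, give $2\alpha = 1$, which is impossible.

Thus $\ell_1$ is constant, and $u_0 = f/f'$ is a polynomial of degree at most $2$, whose zeros are necessarily simple. Degrees $0$ and $1$ give $f(z) = e^{az+b}$ and $f(z) = (az+b)^\mu$ respectively. Degree $2$ gives $f(z) = c((z-z_1)/(z-z_2))^p$ with $z_1 \neq z_2$ and $p \in \N$, and $p=1$ because $f$ has at most one zero.
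\finis

\section{Proof of Theorem \ref{thm1}}

Take $N = 10$ in Section \ref{inter}. By Lemmas \ref{lemdown} and \ref{lemclass} it is enough to prove that $L_8$ is rational. Suppose that it is not. Then $L_m$ is transcendental for $0 \leq m \leq 8$, and $D_m \not\equiv 0$ for these $m$ by Lemma \ref{lemreal}.

According to Lemma \ref{lemfour}, at least four of $K_0, \ldots, K_7$ are rational. Choose two of these, $K_m$ and $K_n$, with $n \geq m+3$. Lemmas \ref{lemconst} and \ref{lemnonconst} provide $p \in \{m, m+1\}$ and $q \in \{n, n+1\}$ such that $f^{(p)}$ and $f^{(q)}$ have finitely many zeros. Since $q - p \geq 2$, Theorem \ref{thmH} shows that $L_p$ is rational. As $p \leq 5$, this is a contradiction.
\finis

\section{Proof of Theorem \ref{thm2}}

Take $N = 7$. As before, it is enough to reach a contradiction from the assumption that $L_m$ is transcendental, and hence $D_m \not\equiv 0$, for $0 \leq m \leq 5$. By Lemmas \ref{lemk} and \ref{lemfour} there exist $0 \leq m < n \leq 5$ such that $K_m$ and $K_n$ are constant. If $n = m+1$, then $L_m$ is rational by Lemma \ref{lemconst}. If $n \geq m+2$, the same lemma shows that $f^{(m)}$ and $f^{(n)}$ have at most one zero each, and $L_m$ is rational by Theorem \ref{thmH}. Both cases contradict the assumption.
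\finis

\end{document}
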